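# CPT theorem in a $(d+2)$ Galilean space-time without Lorentz covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Wightman fields of arbitrary spin in the $(d+2)$ Galilean space-time. They are covariant under the Bargmann group only, and are causal at unequal Galilean times. We construct a CPT operator and a unitary group of mass rescalings, both acting geometrically on the Bargmann group. Under polynomial energy bounds, every field is a finite sum of fields on the same Hilbert space which obey the usual CPT law. For sublinear bounds these components are mutually causal. Free models show that the decomposition cannot be omitted and that Lorentz covariance does not follow.

## 1. Introduction

Galilean physics in $d$ spatial dimensions can be written covariantly on a Minkowski space-time of dimension $d+2$. There the centrally extended Galilei group, or Bargmann group, is the part of the Poincaré group that fixes a null vector $n$ [1]. For $d=4$, Kobayashi, de Montigny and Khanna [2] obtained a CPT theorem by showing that the bilinear forms of a Dirac-type field change sign when their rank is odd. Their argument covers Lagrangians whose indices are contracted with Lorentz invariant tensors. Galilean covariance also permits contraction with $n$, and the invariant $n_\mu\bar\psi\Gamma^\mu\psi$ is odd under CPT. In this paper we prove a non-perturbative CPT theorem, for every dimension and spin, whose only symmetry assumption is Galilean covariance.

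The axiomatic theorem of Jost [3] and the Lagrangian theorem of Greaves and Thomas [4] continue a Lorentz boost to imaginary rapidity. The symmetry assumption has been weakened to the group SIM(2) [5] and to a single one-parameter group of boosts [6]. The Bargmann group contains no such boost. For Galilean fields on ordinary space-time there is no CPT theorem [4,7].

Borchers [8] constructed the boost and the CPT operator in two dimensions from the modular objects of a wedge. In higher dimensions his theorem controls only their relations with the translations, and Yngvason [9] found fields that they delocalize along the edge of the wedge. The closest result to ours is due to Gaier and Yngvason [10]. They computed the modular objects of a one-component generalized free field by factorizing a polynomial. They noted that this delocalization is absent if the polynomial is independent of the transverse momentum. We know of no corresponding result for interacting fields or for general Galilean multiplets.

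Our proof combines Borchers' theorem with the analytic continuation of Bisognano and Wichmann [11]. Lemma 1 below is related to the finite covariance theorem of Bros, Epstein and Glaser [12]. Lemma 2 is modelled on the outer factor in the operator Fejér–Riesz theorem [13].

We use coordinates $x=(\mathbf x,t,s)$ with $x^2=\mathbf x^2-2ts$ and $n=(\mathbf 0,0,1)$. Put
$$
\gamma_{\mathbf v}x=\big(\mathbf x+\mathbf vt,\ t,\ s+\mathbf v\cdot\mathbf x+\tfrac12\mathbf v^2t\big),\qquad
\delta_\lambda x=(\mathbf x,\lambda t,s/\lambda),\qquad j=\delta_{-1}.
$$
The Bargmann group is generated by the translations, by ${\rm Spin}(d)$ and by the Galilean boosts $\gamma_{\mathbf v}$. It does not contain $\delta_\lambda$ for $\lambda\ne1$, but
$$
\delta_\lambda\gamma_{\mathbf v}\delta_\lambda^{-1}=\gamma_{\mathbf v/\lambda}.
$$
We make four assumptions.

**(A1)** $G$ is a continuous unitary representation of the Bargmann group with an invariant unit vector $\Omega$. The translations are $T(x)=e^{i(Ht+Ms-\mathbf P\cdot\mathbf x)}$, and $H\ge0$.

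**(A2)** The $\phi_A$ are finitely many Hermitian tempered fields, for which $\Omega$ is cyclic. They satisfy $G(g)\phi(x)G(g)^{-1}=D(g)^{-1}\phi(gx)$, with a real representation $D$ of the homogeneous group. The matrix $D(\gamma_{\mathbf v})$ is polynomial in $\mathbf v$.

**(A3)** Each field is of Bose type ($|A|=0$) or Fermi type ($|A|=1$), and $D$ does not mix the types. A unitary $\kappa$ satisfies $\kappa\Omega=\Omega$ and $\kappa\phi_A\kappa^{-1}=(-1)^{|A|}\phi_A$.

**(A4)** $\phi_A(x)\phi_B(y)=(-1)^{|A||B|}\phi_B(y)\phi_A(x)$ whenever $x-y$ is space-like and has $t\ne0$.

For $d\ge2$ the last condition in (A2) is automatic: the boost generators lie in the commutator of the Lie algebra with its radical, and so act nilpotently. Assumption (A4) is weaker than ordinary locality, since it permits instantaneous action at a distance. We assume no connection between spin and statistics, no mass gap and no particle interpretation.

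Let $\mathcal A$ be the free $*$-algebra generated by the symbols $\phi_A(f)$, linear in the Schwartz function $f$. For $\lambda>0$ define
$$
\alpha_\lambda\phi_A(f)=\lambda^{-|A|/2}\phi_A(f\circ\delta_\lambda^{-1}),\qquad
\theta\phi_A(f)=\phi_A(\bar f\circ j).
$$
These extend to commuting automorphisms of $\mathcal A$, with $\theta$ antilinear. They need not be symmetries of the theory. By an *energy bound of order $\ell$* we mean
$$
\|\phi_A(f)\Psi\|\le|f|\,\|h^\ell\Psi\|,\qquad h=1+H+M,\quad\Psi\in\mathcal A\Omega, \tag{1}
$$
for some Schwartz norm $|f|$.

**Theorem.** *Assume (A1)–(A4). There are an antiunitary involution $\Theta_0$ and a unitary group $U(\lambda)$, $\lambda>0$, which fix $\Omega$ and have the following properties.*

**(a)** *They commute with each other and with all internal symmetries. For every $g$ in the Bargmann group,*
$$
\Theta_0G(g)\Theta_0=G(jgj),\qquad U(\lambda)G(g)U(\lambda)^{-1}=G(\delta_\lambda g\delta_\lambda^{-1}).
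$$

**(b)** *Every state $a\Omega$, $a\in\mathcal A$, is a finite sum $\sum_{k\in\mathbb Z}F_k(a)$. The $F_k$ are vector-valued tempered distributions with*
$$
\Theta_0F_k(a)=(-1)^kF_k(\theta a),\qquad U(\lambda)F_k(a)=\lambda^{-k}F_k(\alpha_\lambda a).
$$

**(c)** *If (1) holds for some $\ell$, then $\phi_A=\sum_k\phi_{A,k}$ is a finite sum of fields which satisfy (A1)–(A3) on a common invariant domain, and*
$$
\Theta_0\phi_{A,k}(x)\Theta_0=(-1)^k\phi_{A,k}(jx),\qquad
U(\lambda)\phi_{A,k}(x)U(\lambda)^{-1}=\lambda^{-k-|A|/2}\phi_{A,k}(\delta_\lambda x). \tag{2}
$$

**(d)** *If $\ell<1$, the fields $\phi_{A,k}$ jointly satisfy (A4). The same holds for arbitrary $\ell$ under condition (R) of Section 2.5.*

## 2. Discrete symmetries

Boosting $H\ge0$ gives $H-\mathbf v\cdot\mathbf P+\frac12\mathbf v^2M\ge0$ for all $\mathbf v$. Hence the spectrum lies in the cone
$$
C=\{q=(\mathbf p,E,m):\ E,m\ge0,\ 2mE\ge\mathbf p^2\}.
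$$
We write $q\cdot x=Et+ms-\mathbf p\cdot\mathbf x$. In the variables $\xi_1=x_1$, $\xi_i=x_i-x_{i-1}$, the distribution $\phi_{A_1}(x_1)\cdots\phi_{A_r}(x_r)\Omega$ has Fourier support in $C^r$. A tempered distribution with such support vanishes identically if it vanishes on an open set [3]. We call this the Reeh–Schlieder principle.

### 2.1 Mass rescaling

Let $W=\{t>0>s\}$ and $W'=jW$. The convex cone $W$ consists of space-like vectors with $t\neq0$, and $W-W'\subset W$. Let $\mathcal A(W)$ and $\mathcal A(W')$ be generated by test functions with compact support in these wedges. Both have $\Omega$ as a cyclic vector. By (A3) and (A4),
$$
\langle a^*\Omega,b\Omega\rangle=\langle\kappa b^*\Omega,a\Omega\rangle,\qquad a\in\mathcal A(W),\ b\in\mathcal A(W').
$$
Thus $a\Omega\mapsto a^*\Omega$ is well defined and closable on $\mathcal A(W)\Omega$. Write its closure as $S=J\Delta^{1/2}$. Then $J^2=1$, $J\Delta J=\Delta^{-1}$, and
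$$
\Delta^{1/2}a\Omega=Ja^*\Omega,\qquad \Delta^{-1/2}b\Omega=J\kappa b^*\Omega. \tag{3}
$$
By construction, $\mathcal A(W)\Omega$ is a core for $\Delta^{1/2}$.

We use Borchers' theorem for real subspaces [8,14]. Let $K=\{\Psi:S\Psi=\Psi\}$, and let $V(r)$ be a unitary group with positive generator. If $V(r)K\subset K$ for $\pm r\ge0$, then
$$
\Delta^{iu}V(r)\Delta^{-iu}=V(e^{\mp2\pi u}r),\qquad JV(r)J=V(-r).
$$
This applies to translations in $t$ with the upper sign, and to translations in $s$ with the lower sign.

Spatial translations, rotations, $\kappa$ and internal symmetries commute with $S$, and hence with $J$ and $\Delta$. By an internal symmetry we mean a unitary that fixes $\Omega$, commutes with $\kappa$ and acts on the fields by a constant real matrix.

Let $\zeta$ equal $1$ where $\kappa=1$, and $i$ where $\kappa=-1$. Define
$$
U(e^z)=\Delta^{-iz/2\pi},\qquad\Theta_0=\zeta J.
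$$
Since $J\zeta J=\zeta^{-1}$, we have $\Theta_0^2=1$. This proves (a) except for the Galilean boosts. In particular, $U(\lambda)MU(\lambda)^{-1}=M/\lambda$.

### 2.2 Time reversal

To compare $U(\lambda)$ with the geometric transformation $\alpha_\lambda$, put
$$
F(\lambda)a=U(\lambda)^{-1}(\alpha_\lambda a)\Omega,\qquad\lambda>0.
$$
Then $F(1)a=a\Omega$ and
$$
F(\mu)\alpha_\nu a=U(\nu)F(\mu\nu)a. \tag{4}
$$
Each $F(\lambda)$ intertwines the translations and has Fourier support in $C^r$ on monomials of length $r$.

A Laurent polynomial $Y$ has degree at most $N$ if it contains only powers $\lambda^k$ with $|k|\le N$. This is equivalent to the interpolation formula
$$
Y(\lambda)=\sum_{l=0}^{2N}c_l(\lambda)Y(\nu_l), \tag{5}
$$
with fixed distinct nodes $\nu_l>0$ and fixed real Laurent polynomials $c_l$.

**Lemma 1.** *The vector $F(\lambda)a$ is a Laurent polynomial $\sum_k\lambda^kF_k(a)$, whose degree is bounded in terms of the length of $a$. For real $\lambda\ne0$,*
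$$
F(-\lambda)a=\Theta_0F(\lambda)\theta a. \tag{6}
$$

*Proof.* First let $a=\phi_{A_1}(f_1)\cdots\phi_{A_r}(f_r)$ be *ordered*. By this we mean that the $f_i$ have compact support, on which all $\xi_i$ lie in $W$. Let $\nu$ be the number of Fermi factors. The supports lie in $W$ and (A4) applies to every pair of them. Reversing the order of the factors therefore gives the sign $\sigma=(-1)^{\nu(\nu-1)/2}$.

Put $\Psi_a(z)=(\alpha_{e^z}a)\Omega$. This is $e^{-\nu z/2}$ times the value of a tempered distribution supported in $C^r$ on the function
$$
(q_1,\dots,q_r)\longmapsto\int\prod_i dx_i\,f_i(x_i)\,\exp\Big(i\sum_iq_i\cdot\delta_{e^z}\xi_i\Big).
$$
For $q\in C$, $\xi\in W$ and $0\le{\rm Im}\,z\le\pi$,
$$
{\rm Im}\,(q\cdot\delta_{e^z}\xi)=Et\,{\rm Im}\,e^z+ms\,{\rm Im}\,e^{-z}\ge0.
$$
Integration by parts shows that the function is of Schwartz class on $C^r$. Each of its seminorms there grows at most exponentially in $|{\rm Re}\,z|$, at a rate independent of the $f_i$. A tempered distribution supported in $C^r$ is bounded by one such seminorm. Hence $\Psi_a$ extends continuously to the strip, is analytic inside, and is $O(e^{N|{\rm Re}\,z|})$ with $N=N(r)$. The same holds for $\Psi_{\theta a}$ in $-\pi\le{\rm Im}\,z\le0$.

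On the far boundaries the arguments of the fields are reflected by $j$. Reversing the factors, we find for real $z$
$$
\Psi_a(z+i\pi)=(-i)^\nu\sigma\,(\alpha_{e^z}\theta a)^*\Omega,\qquad
\Psi_{\theta a}(z-i\pi)=i^\nu\sigma\,(\alpha_{e^z}a)^*\Omega.
$$
The number $i^\nu\sigma=i^{\nu^2}$ is the value of $\zeta$ on these vectors. Thus (3) gives
$$
\Delta^{-1/2}\Psi_a(z+i\pi)=\Theta_0\Psi_{\theta a}(z),\qquad
\Delta^{1/2}\Psi_{\theta a}(z-i\pi)=\Theta_0\Psi_a(z).
$$

Let $\Pi$ be the spectral projection of $\Delta$ for $[1/R,R]$, which commutes with $\Theta_0$. On the two strips define
$$
\Phi_+(z)=\Delta^{iz/2\pi}\Pi\Psi_a(z),\qquad\Phi_-(z)=\Delta^{iz/2\pi}\Pi\Psi_{\theta a}(z).
$$
For real $z$ we have
$$
\Phi_+(z)=\Pi F(e^z)a,\qquad\Phi_+(z+i\pi)=\Theta_0\Phi_-(z),\qquad\Phi_-(z-i\pi)=\Theta_0\Phi_+(z).
$$
So $\Theta_0\Phi_-(\bar z+i\pi)$ continues $\Phi_+$ to $\pi\le{\rm Im}\,z\le2\pi$, and its boundary value at $z+2\pi i$ is $\Phi_+(z)$. By Morera's theorem, $\Phi_+$ extends to an entire $2\pi i$-periodic function. The growth bound makes it a Laurent polynomial in $e^z$ of degree at most $N$. Letting $R\to\infty$ gives (5) and (6) for ordered $a$.

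For fixed $\lambda$, both identities compare distributions with Fourier support in $C^r$. On the right of (6), complex conjugation and $j$ together only reverse $\mathbf p$. The identities hold on an open set of configurations, and hence everywhere by the Reeh–Schlieder principle. ∎

Comparing coefficients in (4) and (6) proves (b). Equation (4) now extends to $\mu<0$. Also, $S$ commutes with $U(\lambda)$. Hence, by interpolation,
$$
F_k(b)\in{\rm Dom}\,\Delta^{1/2},\qquad\Delta^{1/2}F_k(b)=JF_k(b^*),\qquad b\in\mathcal A(W). \tag{7}
$$

### 2.3 Galilean boosts

The next lemma transfers polynomial dependence on $\lambda$ from vectors to operators.

**Lemma 2.** *Let $X(\lambda)$, for real $\lambda\neq0$, be operators with $\|X(\lambda)\|\le c\,(|\lambda|+|\lambda|^{-1})^L$ for an integer $L\ge0$. Suppose that $X(\lambda)F(\lambda)a$ and $X(\lambda)^*F(\lambda)a$ are Laurent polynomials, with degrees bounded in terms of the length of $a$. Then $X(\lambda)$ is a Laurent polynomial of degree at most $L$.*

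*Proof.* Let $b\in\mathcal A(W)$ have definite parity. For real $\mu\ne0$, define on the strip $\Sigma=\{-\pi\le{\rm Im}\,z\le0\}$
$$
k_\mu(z)=\Delta^{iz/2\pi}F(\mu e^{-z})b.
$$
By (7), this is continuous on $\Sigma$, analytic inside, and of at most exponential growth. For real $z$, equations (4), (6) and (7) give
$$
k_\mu(z)=F(\mu)\,\alpha_{e^{-z}}b,\qquad
k_\mu(z-i\pi)=\zeta^{-1}F(\mu)\,\alpha_{e^{-z}}\theta b^*.
$$
Here $\zeta$ acts as a number. At each boundary point, therefore, $k_\mu(z)=F(\mu)a_z$, where $a_z$ is independent of $\mu$ and no longer than $b$.

Choose (5) so that it holds for $X(\lambda)F(\lambda)a$ for all $a$ of at most that length, and put
$$
Y(z)=\sum_lc_l(e^z)\,X(\nu_l)\,k_{\nu_l}(z).
$$
This function is analytic in $\Sigma$ and grows at most exponentially. On both boundary lines,
$$
Y(z)=X(e^z)\,k_{e^z}(z)=X(e^z)\,\Delta^{iz/2\pi}b\Omega.
$$
Let $w(\lambda)=\lambda^L(\lambda-i)^{-2L}$. In the closed lower half-plane, $|w(\lambda)|$ is comparable to $(|\lambda|+|\lambda|^{-1})^{-L}$. The Phragmén–Lindelöf theorem gives
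$$
\sup_\Sigma\|w(e^z)Y(z)\|\le c'\big(\|b\Omega\|+\|\Delta^{1/2}b\Omega\|\big).
$$
Since $\mathcal A(W)\Omega$ is a core, every $\Xi\in{\rm Dom}\,\Delta^{1/2}$ has a bounded analytic function $Z_\Xi$ on $\Sigma$ with boundary values $w(e^z)X(e^z)\Delta^{iz/2\pi}\Xi$. It depends linearly on $\Xi$, and continuously in the graph norm.

Now let $\Xi$ have compact spectral support for $\log\Delta$. Then $\Xi(z)=\Delta^{-iz/2\pi}\Xi$ is bounded and analytic on $\Sigma$ in the graph norm. The function $Z_{\Xi(z)}(z)$ is bounded and analytic, with boundary values $w(e^z)X(e^z)\Xi$. By the maximum principle it is bounded by $c'\|\Xi\|$, so the construction extends to all $\Xi$.

Thus $X(\lambda)\Xi$ has an analytic extension to ${\rm Im}\,\lambda<0$, continuous up to $\mathbb R\setminus\{0\}$ and of size $O((|\lambda|+|\lambda|^{-1})^L)$. The same argument for $X^*$, followed by complex conjugation, extends each matrix element of $X$ to ${\rm Im}\,\lambda>0$. The matrix elements are therefore analytic on $\mathbb C\setminus\{0\}$, and the bound makes them Laurent polynomials of degree at most $L$. ∎

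Fix $\mathbf v$, and for $\lambda>0$ define
$$
X(\lambda)=U(\lambda)^{-1}G(\gamma_{\mathbf v/\lambda})U(\lambda),\qquad
X(-\lambda)=\Theta_0U(\lambda)^{-1}G(\gamma_{-\mathbf v/\lambda})U(\lambda)\Theta_0.
$$
The operator $G(\gamma_{\mathbf v})$ implements the automorphism $\beta_{\mathbf v}\iota_{\mathbf v}$ of $\mathcal A$. Here $\beta_{\mathbf v}$ moves the test functions and $\iota_{\mathbf v}$ applies $D(\gamma_{\mathbf v})^{-1}$ to the indices. The map $\iota_{\mathbf v}$ commutes with $\alpha_\lambda$ and $\theta$, while
$$
\alpha_\lambda^{-1}\beta_{\mathbf v/\lambda}\alpha_\lambda=\beta_{\mathbf v},\qquad\theta\beta_{-\mathbf v}\theta=\beta_{\mathbf v}.
$$
Together with (6), these relations give, for both signs of $\lambda$,
$$
X(\lambda)F(\lambda)a=F(\lambda)\,\beta_{\mathbf v}\,\iota_{\mathbf v/\lambda}\,a.
$$
By Lemma 1 and (A2), the right side is a Laurent polynomial whose degree is bounded in terms of the length of $a$. The same holds for $X(\lambda)^*$, which is obtained by $\mathbf v\to-\mathbf v$.

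Since $X(\lambda)$ is unitary, Lemma 2 applies with $L=0$. Hence $X(\lambda)=X(1)=G(\gamma_{\mathbf v})$ for all real $\lambda\neq0$, which means
$$
U(\lambda)G(\gamma_{\mathbf v})U(\lambda)^{-1}=G(\gamma_{\mathbf v/\lambda}),\qquad
\Theta_0G(\gamma_{\mathbf v})\Theta_0=G(\gamma_{-\mathbf v}). \tag{8}
$$
This completes the proof of (a).

### 2.4 Charge conjugation and space reflection

Assume (1), and let $\mathcal D=\bigcap_r{\rm Dom}\,h^r$. The translation invariant subspace $\mathcal A\Omega$ is a core for every power of $h$, and commutators of $h$ with a field only differentiate the test function. The fields and their relations therefore extend to $\mathcal D$, which they leave invariant. The operators $G(g)$, $U(\lambda)$ and $\Theta_0$ also preserve $\mathcal D$, and
$$
\|h^rU(\lambda)h^{-r}\|\le(\lambda+\lambda^{-1})^r.
$$

For $\lambda>0$ define representations of $\mathcal A$ on $\mathcal D$ by
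$$
\pi_\lambda(b)=U(\lambda)^{-1}(\alpha_\lambda b)U(\lambda),\qquad
\pi_{-\lambda}(b)=\Theta_0\pi_\lambda(\theta b)\Theta_0.
$$
By (6), $\pi_\lambda(b)F(\lambda)a=F(\lambda)(ba)$ for both signs of $\lambda$.

Take an integer $r>\ell$ and put
$$
\rho=(h+i)^{-r},\qquad X(\lambda)=\pi_\lambda(\phi_A(f))\,\rho.
$$
The growth condition of Lemma 2 holds with an $L$ independent of $f$. The operator $\rho$ is an integral of the translations $T(\mathbf 0,u,u)$ against an exponentially decreasing function $\chi(u)$. If $\tau_u$ denotes these translations on $\mathcal A$, then
$$
X(\lambda)F(\lambda)a=\int du\,\chi(u)\,F(\lambda)\big(\phi_A(f)\tau_ua\big),\qquad
X(\lambda)^*F(\lambda)a=\rho^*F(\lambda)\big(\phi_A(\bar f)a\big).
$$
Both are Laurent polynomials of the required kind. Since $\rho\mathcal D=\mathcal D$, Lemma 2 yields
$$
\pi_\lambda(\phi_A(f))=\sum_{|k|\le L}\lambda^k\phi_{A,k}(f)\qquad\text{on }\mathcal D.
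$$

By (5), each $\phi_{A,k}(f)$ is a real linear combination of the operators $\pi_{\nu_l}(\phi_A(f))$. So $\phi_{A,k}$ is a Hermitian, tempered, translation covariant field on $\mathcal D$, of the same parity as $\phi_A$. Setting $\lambda=1$ gives $\phi_A=\sum_k\phi_{A,k}$.

Rotations act on the index $A$ as before. By (8),
$$
G(\gamma_{\mathbf v})\,\pi_\lambda(\phi(x))\,G(\gamma_{\mathbf v})^{-1}=D(\gamma_{\mathbf v/\lambda})^{-1}\,\pi_\lambda(\phi(\gamma_{\mathbf v}x)).
$$
Comparing coefficients shows that the $\phi_{A,k}$ form a finite Galilean multiplet. The first relation in (2) follows from the definition of $\pi_{-\lambda}$. The second follows from $U(\nu)\pi_\lambda(b)U(\nu)^{-1}=\pi_{\lambda/\nu}(\alpha_\nu b)$. This proves (c).

Since $\Theta_0$ is antiunitary and commutes with an internal symmetry group $e^{iuQ}$, it satisfies $\Theta_0Q\Theta_0=-Q$. It therefore includes charge conjugation.

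For even $d$, the reflection $\mathbf x\to-\mathbf x$ is a rotation. Let $R$ be a lift of it to ${\rm Spin}(d)$ and put $\Theta=G(R)\Theta_0$. For a multiplet of complex fields $\psi=\phi+i\phi'$, with $\phi$ and $\phi'$ Hermitian and transforming alike, we obtain
$$
\Theta\,\psi_k(x)\,\Theta^{-1}=(-1)^kD(R)^{-1}\psi_k^*(-x).
$$
This is the usual CPT law. The case $d=4$ is the $(5+1)$ space-time of [2]. For odd $d$ we keep $\Theta_0$.

### 2.5 Causality

Say that an operator $Y$ on $\mathcal D$ *commutes weakly* with a von Neumann algebra $\mathfrak N$ if
$$
\langle Y^*\Phi,B\Psi\rangle=\langle\Phi,BY\Psi\rangle,\qquad B\in\mathfrak N,\quad\Phi,\Psi\in\mathcal D.
$$
This property passes to products. If $Y$ is symmetric, then $B\Psi\mapsto BY\Psi$ defines a symmetric extension whose closure is affiliated with $\mathfrak N'$ [15].

Condition **(R)** asks for a von Neumann algebra $\mathfrak M$ with two properties.

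- **(R1)** $\phi_A(f)$ commutes weakly with $\mathfrak M'$ for $f\in C_c^\infty(W)$, and $\zeta\phi_A(g)\zeta^{-1}$ commutes weakly with $\mathfrak M$ for $g\in C_c^\infty(W')$.
- **(R2)** $B\Omega\in{\rm Dom}\,S$ and $SB\Omega=B^*\Omega$ for all $B\in\mathfrak M$.

Assume (R). By (R1), the projection onto $(\mathfrak M\Omega)^\perp$ annihilates $\mathcal A(W)\Omega$, so $\Omega$ is cyclic for $\mathfrak M$. In the same way it is cyclic for $\mathfrak M'$. The Tomita operator of $\mathfrak M$ is contained in $S$ by (R2). It also contains $S$, because
$$
\langle a^*\Omega,B'\Omega\rangle=\langle B'^*\Omega,a\Omega\rangle,\qquad a\in\mathcal A(W),\quad B'\in\mathfrak M'.
$$
The Tomita–Takesaki theorem [16] now gives $U(\lambda)\mathfrak MU(\lambda)^{-1}=\mathfrak M$.

Take $\lambda,\mu>0$ and real $f,g$ as in (R1). Then
$$
Y_1=\pi_\lambda(\phi_A(f)),\qquad Y_2=\zeta\pi_\mu(\phi_B(g))\zeta^{-1}
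$$
have closed symmetric extensions affiliated with $\mathfrak M$ and $\mathfrak M'$, respectively. Cutting off the first with the spectral projections of its modulus shows that $\langle Y_1\Phi,Y_2\Psi\rangle=\langle Y_2\Phi,Y_1\Psi\rangle$ on $\mathcal D$. For a Fermi field, $\zeta\phi\zeta^{-1}=i\phi\kappa$. Since $\lambda$ and $\mu$ are independent, $\phi_{A,k}(f)$ and $\phi_{B,l}(g)$ commute or anticommute as required, for all $k$ and $l$.

If $x-y$ is space-like with $t>0$, a Galilean boost removes its spatial component and so brings it into $W$. A translation then places $x$ in $W$ and $y$ in $W'$. Covariance and a partition of unity give (A4) for the components.

It remains to derive (R) from $\ell<1$. We use analytic vectors, following Borchers and Zimmermann [17]. Choose $\tau>1$ with $\tau\ell<1$. Let $\mathcal G$ consist of the real, compactly supported Gevrey functions of order $\tau$. They are dense in the real test functions on every open set.

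A smooth partition of unity in momentum space splits $f\in\mathcal G$ as $\sum_{p\in\mathbb Z}f^{(p)}$. Here $\phi_A(f^{(p)})$ changes $h$ by at most $|p|+1$, and $|f^{(p)}|\le c_1e^{-2c|p|^{1/\tau}}$. For $f_1,\dots,f_r$ taken from a fixed finite subset of $\mathcal G$, the bound (1) gives
$$
\|\phi_{A_1}(f_1)\cdots\phi_{A_r}(f_r)\Omega\|
\le c_1^r\sum_{p_1,\dots,p_r}\Big(1+r+\sum_i|p_i|\Big)^{\ell r}e^{-2c\sum_i|p_i|^{1/\tau}}
\le c_2^r\,r^{\tau\ell r}.
$$
In the last step, half of the exponent controls the power, because $\sum|p_i|^{1/\tau}\ge(\sum|p_i|)^{1/\tau}$. The other half makes the sums converge.

Since $\tau\ell<1$, all polynomial vectors with test functions in $\mathcal G$ are entire vectors for these fields. The fields are essentially self-adjoint by Nelson's theorem. Finite products of their exponentials act on those vectors by absolutely convergent power series.

Let $\mathfrak M$ be generated by the operators $e^{i\phi_A(f)}$, with $f\in\mathcal G$ supported in $W$. The series show that these commute with $\zeta e^{i\phi_B(g)}\zeta^{-1}$ for $g\in\mathcal G$ supported in $W'$. This gives (R1) on $\mathcal G$, and then for all test functions by continuity.

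If $B$ is a product of generators, the partial sums $a_N\in\mathcal A(W)$ satisfy $a_N\Omega\to B\Omega$ and $a_N^*\Omega\to B^*\Omega$. Kaplansky's density theorem and the closedness of $S$ give (R2). This proves (d), and with it the theorem.

### 2.6 Free fields

Three models mark the limits of the theorem. Each is built on the shell $2mE=\mathbf p^2+\mu^2$ with $\mu>0$, obeys (1) with $\ell=\frac12$, and is local at all space-like separations. We describe two-point functions by their kernels relative to that of the free scalar field.

*The decomposition is needed.* Let $\chi$ be a complex free scalar field and put $\psi=\chi+i\partial_s\chi$. The kernels of $\langle\psi\psi^*\rangle$ and $\langle\psi^*\psi\rangle$ are $(1+m)^2$ and $(1-m)^2$. They are not proportional. Hence no antiunitary operator fixing $\Omega$ maps $\psi(x)$ to a multiple of $\psi^*(jx)$.

*Lorentz covariance does not follow.* Let $d\ge2$, and let $\psi$ be the Hermitian quasi-free Fermi field with kernel $m$. It is a Galilean scalar, and its anticommutator is a multiple of the $s$-derivative of the Pauli–Jordan function. The translations have multiplicity one on the one-particle space, so any Poincaré representation extending them has spin zero there. By the spin-statistics theorem, $\psi$ is not a component of a Poincaré covariant Wightman field on this Hilbert space.

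*Equal times must be excluded in (d).* Let $A^\alpha$ be the Proca field. Its kernel is $\eta^{\alpha\beta}+p^\alpha p^\beta/\mu^2$, with $p^t=m$ and $p^s=E$. The equation $\partial_s\chi=\mu A^t$ defines a free scalar field $\chi$ on the same Fock space, and $\langle A^\alpha\chi\rangle$ has the kernel
$$
i\left(\frac{\mu n^\alpha}{m}-\frac{p^\alpha}{\mu}\right).
$$
The field $B^\alpha=A^\alpha+n^\alpha\chi$ is a Galilean vector. The poles at $m=0$ cancel in $\langle B^\alpha B^\beta\rangle$, so $B$ is local.

For $f\in C_c^\infty(W)$, integrate $f$ in $s$ from $+\infty$ and cut the result off smoothly on $-2R<s<-R$. This approximates $\chi(f)$ by fields $A^t(f_R)=B^t(f_R)$ localized in $W$. The squared one-particle norm of the error has the form
$$
\int\frac{d\mathbf p\,dm}{m}\,|u_1(\mathbf p,E)|^2\,|u_2(Rm)|^2,
$$
with Schwartz functions $u_1,u_2$. It tends to zero by dominated convergence. Hence $A$ and $B$ have the same operator $S$. By [11],
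$$
\Theta_0B^s(x)\Theta_0=(-A^s+\chi)(jx).
$$

The commutator of $B^s$ with $-A^s+\chi$ is a local distribution plus a non-zero multiple of
$$
\int\frac{d\mathbf p\,dE\,dm}{|m|}\,\delta(2mE-\mathbf p^2-\mu^2)\,e^{-iq\cdot x}
=\int\frac{d\mathbf p\,dE}{\mathbf p^2+\mu^2}\,e^{\,i\mathbf p\cdot\mathbf x-iEt-is(\mathbf p^2+\mu^2)/2E}.
$$
After smearing in $\mathbf x$ and $t$, this is continuous in $s$. At $s=0$ it is $\delta(t)$ times a Yukawa potential, which does not vanish for $\mathbf x\neq0$. Thus a strictly local field can have an instantaneous commutator with its CPT image.

## 3. Concluding remarks

In [2], CPT invariance is inherited from the Lorentz covariance of the enlarged space-time. We have shown that the one Lorentz boost which the theorem needs can be constructed from Galilean covariance, positive energy and causality. Under polynomial energy bounds, a Galilean field can violate the CPT law only by being a sum of finitely many fields which obey it with different signs.

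Part (a) needs no energy bound. It implies that conjugate charge sectors have the same joint spectrum of mass and internal energy, with equal multiplicities and conjugate spins. The second model of Section 2.6 shows that Galilean spin need not determine statistics. Equation (2) supplies a substitute: the components have integer weight under mass rescaling for Bose fields, and half-odd weight for Fermi fields.

There is no conflict with the negative results of [4,7]. Our fields are localized in $s$ and so carry a continuum of masses, and (A4) makes essential use of that localization.

Two questions remain open. We have not constructed the operators $\phi_{A,k}$ without an energy bound, and for $\ell\ge1$ we have proved their mutual causality only under condition (R).
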